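# Independent Spatial Randomization Is Rate-Optimal Even When Spillovers Propagate

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies dynamic spatial experiments in which a treatment changes local states, and those states carry its effect through the whole system. No mixing, spatial decay or mean-field condition is imposed. We first consider nonlinear dynamics with known local features and Gaussian shocks of arbitrary known space-time covariance. We prove that randomizing each unit and period independently is optimal among all designs, adaptive ones included, for every estimand, up to a constant factor in the number of days. The constant involves only local quantities, and the number of days need only slightly exceed the logarithm of the number of units and periods. Up to a constant factor, the design evaluates a city-wide policy as precisely as running both policies on two copies of the city under the same shocks. We prove an analogous accuracy bound for nonparametric finite-state dynamics with arbitrary unknown outcome shocks. Lower bounds show that the resulting rates are minimax and that a logarithmic number of days is needed.

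## 1. Introduction

A spatial experiment is usually run to predict what will happen when a policy is adopted everywhere. Two features of the data complicate this task. Shocks are shared across locations, which makes comparisons between whole days noisy. Treatments also spill over, so a treated location in a partly treated city need not behave as it would after a full rollout.

Ride-sourcing illustrates both features. Weather moves the revenue of all districts at once. A subsidy in one district changes the supply of drivers next door, and an hour later it changes supply two districts away. The interference is local at each step, but over a day every outcome may depend on every earlier treatment. An experiment lasts a few weeks, so there are far fewer days than unknown parameters.

Yang et al. (2024) showed that spatial randomization cancels common shocks. Relative to a global design, it can reduce the design-dependent part of the mean squared error (MSE) by a factor of the order of the number of units. Their dynamic analysis restricts propagation, either through a linear model in which a unit's state does not depend on its neighbors' states or through a mean-field assumption. They compare three spatial designs, and leave open temporal random effects, unbounded horizons and richer interference. Two questions remain. Does the gain survive when spillovers propagate freely? If so, which design is best among all designs?

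We answer both in the models described below, for $R$ units, $M$ periods per day and $N$ days. Firstly, in a nonlinear model with shocks correlated over space and time, data from independent randomization can be converted into data from **any other design**, at the cost of a constant factor in $N$ (Theorem 2.4). This holds once $N$ is of order $\log(RM)\log\log(RM)$, on any network of bounded degree, including systems that never forget their past. Secondly, the same data emulate an infeasible experiment in which two copies of the city receive the same common shocks and different policies. This gives an estimator that, up to a constant factor in $N$, matches every unbiased estimator under every design at every parameter value (Theorem 2.5). Thirdly, for unknown finite-state transition laws and arbitrary outcome shocks, we obtain a corresponding bound without a mean-field assumption (Theorem 3.2). Section 4 supplies matching rates.

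### 1.1 Related work

***Designs under interference.*** Cluster designs recreate the rollout locally (Ugander et al., 2013; Leung, 2022), and switchbacks recreate it temporarily (Hu and Wager, 2022). The closest spatio-temporal guarantee is that of Jia, Kallus and Yu (2023). They allow unobserved states and a single nonstationary run. They require rapid mixing, uncorrelated noise, and states that evolve independently across units given the treatments. We need observed states and repeated days, but none of those three conditions. Chen et al. (2026) optimize assignment covariances under a linear exposure model. Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026) develop minimax theory for static experiments. Glynn, Johari and Rasouli (2020) find an asymptotically efficient adaptive design for a fixed finite Markov system.

***Off-policy evaluation.*** The doubly robust estimator of Kallus and Uehara (2020) uses density ratios of the full state, which can be exponentially large in $R$. Shi et al. (2023) avoid them by a mean-field approximation. The bounds of Hallak et al. (2015) for factored models grow polynomially with the number of variables and the horizon. Zhao et al. (2026) obtain logarithmic dependence on dimension under sparse additivity. Here all $RM$ local mechanisms may differ and may all affect the target.

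***Techniques.*** We compare experiments in the sense of Blackwell (1953); see Hansen and Torgersen (1974) for fixed Gaussian linear designs. The predictable weights in Algorithm 1 come from Deshpande et al. (2018); see also Khamaru et al. (2021). Our schedule for these weights makes the entire estimate jointly Gaussian, up to a small error in total variation, in dimension nearly exponential in $N$. Its analysis is in the spirit of Huang et al. (2022). Reducing a variance to offset estimation error goes back to Kolmogorov (1950); we carry this idea through nonlinear dynamics. Algorithm 2 builds on the replay queues of Mandel et al. (2016), the recombination of local transitions in Pitis, Creager and Garg (2020), and the geometric resampling of Neu and Bartók (2016).

### 1.2 Outline of the paper

Section 2 treats the parametric setting and Section 3 the semiparametric setting. Section 4 compares designs through lower bounds, and Section 5 concludes. All proofs are in the supplementary material that follows.

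## 2. Parametric Setting

### 2.1 Problem formulation

Index days by $i$, units by $\iota$ and periods by $t$, and write $v=(\iota,t)$. The state $X_{iv}\in\mathbb R$ satisfies

$$X_{iv}=\alpha_v+\beta_v^\top\phi_{iv}+U_{iv},\qquad U_i=W_i+\varepsilon_i. \tag{2.1}$$

The feature vector $\phi_{iv}$ has dimension at most $p$ and norm at most one. It is a known function of the states before period $(i,t)$ and of the treatments $A$ up to and including that period. Several measurements at one location can be listed as separate units. The parameter $\theta=(\alpha,\beta)$ is unknown and has dimension $d\le RM(p+1)$.

The unobserved vectors $W_i\sim N(0,\Sigma_W)$ and $\varepsilon_i\sim N(0,\sigma^2I)$ in $\mathbb R^{RM}$ are all independent. We take $\Sigma_W$ and $\sigma>0$ as known, and put

$$\Sigma=\Sigma_W+\sigma^2I,\qquad \bar\sigma^2=\max_v\Sigma_{vv}.$$

The matrix $\Sigma_W$ is arbitrary. In particular, temporal random effects are allowed, and they make the lagged states endogenous.

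The first period of a day may depend on the previous day, starting from a fixed initial history. Thus (2.1) covers independent daily replicates and also a single long run.

**Experimental designs.** A design chooses each period's treatments from the observed past and a random seed that is independent of the noise. This includes global, cluster, switchback and adaptive designs. The *individual-randomized design* draws all $A_{iv}$ independently from a fixed law. Fair coins are the main example, but treatments may be multivalued or continuous.

**Modeling interference.** Only the immediate step of the dynamics is required to be local.

**Assumption 2.1.** The vector $\phi_{i\iota t}$ depends on the states of the preceding period, and on the current treatments, only through the units in a set $\mathcal N_\iota$. Each unit belongs to at most $r$ of these sets.

Let $\mathcal F_i$ be generated by $(A,W,\varepsilon)$ on days $1,\dots,i$. Let $\mathcal G_{it}$ be generated by all the $W$'s, the treatments before period $(i,t)$, and the $\varepsilon$'s before the period preceding $(i,t)$. Given $\mathcal G_{it}$, the features of period $(i,t)$ vary only through the latest idiosyncratic noise and the current treatments.

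**Assumption 2.2.** Under the individual-randomized design, for some $\kappa\in(0,1]$, all $i\ge2$ and all $v=(\iota,t)$,

$$\mathbb E\{\operatorname{Cov}(\phi_{iv}\mid\mathcal G_{it})\mid\mathcal F_{i-2}\}\succeq\kappa I .$$

Throughout, $\Theta$ is a set of parameters that satisfy Assumption 2.2 and have $|\alpha_v|,\|\beta_v\|\le b$. The assumption holds for any fixed nonredundant dictionary of local features.

**Proposition 2.3.** *Suppose each $\phi_{i\iota t}$ is obtained by applying a map from a fixed finite list to the preceding states and current treatments in $\mathcal N_\iota$. Suppose no nonzero linear combination of the coordinates of any such map is constant almost everywhere, with respect to Lebesgue measure times the treatment law. Then Assumption 2.2 holds whenever $|\alpha_v|,\|\beta_v\|\le b$. The constant $\kappa$ depends only on the list, the treatment law, $b$, $\sigma$ and $\bar\sigma$.*

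The dictionary may contain thresholds and majority rules, so systems with several stable phases are allowed. All our comparisons in this section involve the constant

$$K=\frac{r\bar\sigma^2}{\kappa\sigma^2}\ge1 .$$

**The estimand.** Let $f$ be a known function of one day's states with at most polynomial growth, for example their sum. Consider two deterministic policies, such as treating everyone and treating no one. Fix the preceding history, and let $F_a(U)$ be the value of $f$ under policy $a\in\{0,1\}$ and noise $U$. Define

$$\tau=\mathbb E(F_1-F_0),\qquad \sigma_O^2=\operatorname{Var}\{\mathbb E(F_1-F_0\mid W)\},\qquad \sigma_I^2=\sum_{a=0}^1\mathbb E\operatorname{Var}(F_a\mid W). \tag{2.2}$$

Imagine two copies of the city that share $W$, have independent $\varepsilon$, and receive different policies. Their daily contrast has variance $\sigma_O^2+\sigma_I^2$. The common shocks contribute only insofar as they modify the treatment effect. This *twin experiment* is our benchmark.

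### 2.2 Parametric learning

Let $\mathcal E_n$ denote the Gaussian experiment in which one observes independent vectors

$$\hat\alpha\sim N(\alpha,\Sigma/n),\qquad \hat\beta\sim N(\beta,\sigma^2I/n).$$

The error in $\hat\beta$ is white, whatever $\Sigma_W$ may be. Our first step is to produce such an observation from the data.

Order the coordinates by period and write $\Sigma=LL^\top$ with $L$ lower triangular. Let $\Phi_i$ be the block-diagonal matrix with blocks $\phi_{iv}^\top$. Using the even days, set

$$Z_j=L^{-1}X_{2j},\qquad H_j=[\,I,\ \sigma L^{-1}\Phi_{2j}\,],\qquad G_j=\tfrac12H_j^\top H_j .$$

Then $Z_j=H_j\vartheta+\xi_j$, where $\vartheta=(L^{-1}\alpha,\beta/\sigma)$ and $\xi_j=L^{-1}U_{2j}\sim N(0,I)$. The matrix $H_j$ depends on $\xi_j$, so least squares is in general neither unbiased nor Gaussian.

**Algorithm 1** (Gaussian reduction). *Input:* an integer $n\ge1$ and $N\ge400Kn$ individually randomized days.

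1. Set $B=\lceil\log_2(2n)\rceil$, $\ell=n/\log_2(8n)$, $\Pi=I$, $S=0$ and $V=0$.
2. For $l=0,\dots,B$: if $\|\Pi\|>2^{-l}$, go to Step 3. Otherwise put $q=2^{B-l}$. For each of the next $k_l=\lceil18K(q+\ell)\rceil$ indices $j$, set $Q_j=\Pi H_j^\top/(2q)$ and update
$$S\leftarrow S+Q_jZ_j,\qquad V\leftarrow V+Q_jQ_j^\top,\qquad \Pi\leftarrow\Pi(I-G_j/q).$$
3. Draw $\zeta\sim N(0,I)$ and set $\hat\vartheta=S+(I/n-V)^{1/2}\zeta$. Return the pair defined by $\hat\vartheta=(L^{-1}\hat\alpha,\hat\beta/\sigma)$.

The second step lets the estimation error serve as part of the system's own noise. For $n\ge2$, draw independently

$$\tilde W\sim N\{0,(1-1/n)\Sigma-\sigma^2I/n\},\qquad \zeta_v\sim N(0,1).$$

Generate a day recursively, under any desired policy, by

$$\tilde X_v=\hat\alpha_v+\hat\beta_v^\top\tilde\phi_v+\tilde W_v+\sigma\{(1-\|\tilde\phi_v\|^2)/n\}^{1/2}\zeta_v. \tag{2.3}$$

Here $\tilde\phi_v$ is computed from the simulated history. Let $\Psi_n(\hat\alpha,\hat\beta)$ be the difference between the means of $f(\tilde X)$ under the two policies, with $(\hat\alpha,\hat\beta)$ held fixed. It can be evaluated by Monte Carlo. Given a known bound $|\tau|\le\bar\tau$, our estimator $\hat\tau$ is $\Psi_n$ applied to the output of Algorithm 1 and clipped to $[-\bar\tau,\bar\tau]$.

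### 2.3 Estimation accuracy in the parametric setting

Put

$$\eta_n=RM(p+1)\{\log_2(8n)+2b/\sigma\}\exp\{-n/\log_2(8n)\}.$$

For fixed $p$ and $b/\sigma$, this falls below any prescribed negative power of $RM$ once $n$ exceeds a suitable multiple of $\log(RM)\log\log(RM)$.

**Theorem 2.4.** *Suppose Assumption 2.1 holds and $N\ge400Kn$.*

*(i) For every $\theta\in\Theta$, the law of the output of Algorithm 1 is within total variation distance $\eta_n$ of its law in $\mathcal E_n$.*

*(ii) Consider any design lasting $N_0\le n/2$ days. A randomized map that does not depend on $\theta$ turns an observation from $\mathcal E_n$ into data with exactly the law of that design's data, for every $\theta\in\mathbb R^d$.*

*(iii) Consequently, take any loss with values in $[0,1]$ and any procedure based on such a design. Some procedure based on $N$ individually randomized days has the same risk, up to $\eta_n$, at every $\theta\in\Theta$.*

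Part (iii) covers estimation, testing and policy learning. Once $\eta_n$ is small, no choice of clusters, switching times or adaptive rule saves more than a factor $800K$ in the number of days. This is so even if the randomized city never comes close to the state it would reach after a rollout.

Let $\mathcal V_n(\theta)$ be the variance of $\Psi_n$ in $\mathcal E_n$.

**Theorem 2.5.** *Suppose Assumption 2.1 holds, $n\ge4$ and $N\ge400Kn$. For every $\theta\in\Theta$,*

$$\operatorname{MSE}(\hat\tau)\le\mathcal V_n(\theta)+4\bar\tau^2\eta_n,\qquad \mathcal V_n(\theta)\le\frac{\sigma_O^2+2\sigma_I^2}{\lfloor n/4\rfloor}. \tag{2.4}$$

*Conversely, under any design lasting $N_0$ days, an estimator that is unbiased for $\tau$ on an open set of parameters has variance at least $\mathcal V_{2N_0}(\theta)$ throughout that set.*

Thus $\mathcal V_n$ is a finite-sample efficiency bound over all designs, up to a constant factor in $n$. Apart from the remainder, (2.4) is $O(K)$ times the variance of the mean contrast in an $N$-day twin experiment.

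**Remark 1.** Stability is not needed, but it makes the bound explicit. Let $f$ be the sum of the states. Suppose that under each policy the drift $(\beta_{\iota t}^\top\phi_{\iota t})_\iota$ is a function of the preceding period's states with Euclidean Lipschitz constant $\lambda<1$. Summing the geometric recursion shows that $F_a$ has Lipschitz constant at most $\sqrt{RM}/(1-\lambda)$. The Gaussian Poincaré inequality then gives

$$\sigma_I^2\le2\sigma^2RM/(1-\lambda)^2 .$$

**Remark 2.** The reduced noise in (2.3) matters. Take $M=1$, $\phi_\iota=A_\iota$, $\Sigma=\sigma^2I$ and $f=\sum_\iota X_\iota^2$. In $\mathcal E_n$, the ordinary plug-in estimator of the all-treated versus all-control effect has bias $R\sigma^2/n$. Its squared bias dominates $\mathcal V_n=O(R/n)$ when $R\gg n$.

### 2.4 Testing power in the parametric setting

Consider $H_0:\tau\le0$ against $H_1:\tau>0$. The proof of Theorem 2.5 constructs $k=\lfloor n/4\rfloor$ twin contrasts $T_1,\dots,T_k$ from $(\hat\alpha,\hat\beta)$. In $\mathcal E_n$ they are i.i.d. with mean $\tau$. Let $\bar T$ be their mean and $\hat s^2=k^{-1}\sum_j(T_j-\bar T)^2$. Reject when $\sqrt k\,\bar T>c_\delta\hat s$, where $c_\delta$ is the upper $\delta$-quantile of $N(0,1)$ and $\delta<1/2$.

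**Corollary 2.6.** *Under the conditions of Theorem 2.5, let $\gamma=\mathbb E|T_1-\tau|^3/\operatorname{Var}(T_1)^{3/2}$, computed in $\mathcal E_n$ and assumed well defined. Under $H_0$, the rejection probability is at most $\delta+C_0\gamma/\sqrt k+\eta_n$, for a universal constant $C_0$. Under $H_1$, it is at least*

$$1-\frac{4(1+c_\delta^2)(\sigma_O^2+2\sigma_I^2)}{k\tau^2}-\eta_n .$$

## 3. Semiparametric Setting

We now drop the feature model, normality and knowledge of the covariance. In exchange, the states are finite-valued, and the common shocks that enter the transitions are observed.

### 3.1 Semiparametric modeling

Each day has observed finite-valued covariates $W_i=(W_{iv})_v$, such as demand levels. They are i.i.d. across days and unaffected by treatment. Their joint law over space and time is arbitrary and unknown.

Unit $\iota$ has a finite-valued state $O_{i\iota t}$, with $O_{i\iota0}$ constant. Its *exposure* is

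$$D_{iv}=\chi_v(O_{i,\mathcal N_\iota,t-1},A_{i,\mathcal N_\iota,t}),$$

where $\chi_v$ is a known map with finite range, possibly the identity. Each unit again belongs to at most $r$ neighborhoods. Given the covariates, the earlier states and the treatments through period $t$, the states of period $t$ are independent across units, and

$$O_{iv}\sim P_v(\cdot\mid W_{iv},D_{iv}),\qquad Y_{iv}=h_v(W_{iv},D_{iv})+e_{iv}. \tag{3.1}$$

The kernels $P_v$ and functions $h_v$ are unknown, with $|h_v|\le\bar h$.

Under the individual-randomized design, the array $e$ is independent of the states and treatments given the covariates. We assume only that $\mathbb E(\bar h+|e_{iv}|)^2\le\bar y^2$. These shocks may have nonzero means and arbitrary dependence across units, periods and days.

The two policies may use the covariates and past states. Let $F_a=\sum_vh_v(W_v,D_v)$ under policy $a$, and define $\tau$, $\sigma_O^2$ and $\sigma_I^2$ by (2.2). Since the policies do not affect $e$, $\tau$ is their effect on the total outcome.

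In this section, $\mathcal G_{it}$ is generated by $W_i$ and by day $i$'s states through period $t-2$ and treatments through period $t-1$.

**Assumption 3.1.** Under the individual-randomized design, for all attainable values $w$ and $x$,

$$\mathbb P(W_{iv}=w)\ge\kappa_0,\qquad \pi_{iv}(x):=\mathbb P(D_{iv}=x\mid\mathcal G_{it})\ge\kappa .$$

With fair coins and all transition probabilities at least $\epsilon$, one may take $\kappa=(\epsilon/2)^{\max_\iota|\mathcal N_\iota|}$. This condition places no restriction on long-range dependence.

**Algorithm 2** (Twin replay). *Input:* $N$ individually randomized days and an integer $n$.

1. For each $(v,w,x)$, list in day order the states $O_{iv}$ from the first $N-n$ days that have $(W_{iv},D_{iv})=(w,x)$. Below, a draw from $P_v(\cdot\mid w,x)$ means reading the next unused entry of this list.
2. For each of the last $n$ days, simulate one trajectory under each policy, both with that day's covariates $W_i$. Call their exposures $D^1_{iv}$ and $D^0_{iv}$.
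3. If $D_{iv}\notin\{D^1_{iv},D^0_{iv}\}$, set $\omega_{iv}=0$. Otherwise redraw the states of $\mathcal N_\iota$ in period $t-1$, using their observed covariates and exposures in that period. Redraw their period-$t$ treatments from the design. Repeat until the resulting exposure equals $D_{iv}$, and let $\omega_{iv}$ be the number of attempts. For $t=1$, only treatments are redrawn.
4. Return
$$\hat\tau=\frac1n\sum_{i>N-n}\sum_v\omega_{iv}\{\mathbb I(D_{iv}=D^1_{iv})-\mathbb I(D_{iv}=D^0_{iv})\}Y_{iv},$$
clipped to $[-2RM\bar h,2RM\bar h]$. If a list runs out, return zero.

Step 3 estimates $1/\pi_{iv}(D_{iv})$ without bias. This propensity treats the latest state transitions as part of the randomization. As a result, the weights have conditional mean zero even when the state process has long-range order.

### 3.2 Estimation accuracy in the semiparametric setting

**Theorem 3.2.** *Suppose Assumption 3.1 holds and $N\ge32rn/(\kappa\kappa_0)$. Then*

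$$\operatorname{MSE}(\hat\tau)\le\frac1n\Big(\sigma_O^2+\sigma_I^2+\frac{4r\bar y^2RM}{\kappa}\Big)+\frac{32\bar h^2(RM)^3}{\kappa\kappa_0}\,e^{-\kappa n}.$$

The first two terms are the variance of the twin experiment. The third is of the size one would expect from independent outcome noise, although $e$ may be perfectly correlated. The remainder is negligible once $n$ exceeds a suitable multiple of $\log(RM)$.

## 4. Comparison of Designs

Let treatments be binary, the policies be all-treated and all-control, and the target be the total outcome. Consider the submodels

$$X_{iv}=sA_{iv}+U_{iv},\qquad U_i\overset{\text{iid}}\sim N(0,\Sigma), \tag{4.1}$$

in which $\tau=sRM$. They belong to the setting of Section 2 if a multiple of a unit's own treatment is among its features. With $Y$ in place of $X$, and transition kernels that do not depend on $s$, they belong to the setting of Section 3 if the exposure determines the unit's own treatment.

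Partition the units into $m$ clusters. Let $\mathbf 1_{jt}$ be the indicator vector of cluster $j$ in period $t$.

**Theorem 4.1.** *Suppose $\Sigma\succeq w^2\sum_{j,t}\mathbf 1_{jt}\mathbf 1_{jt}^\top$. Consider any $N$-day design, possibly adaptive, whose treatments are constant within each cluster in each period. Every estimator has MSE at least $w^2R^2M/(8mN)$ at one of the two values $s=\pm w/(2\sqrt{mNM})$.*

Taking $m=R$ and $w=\sigma$ gives a bound for all designs. Taking $m=1$ gives a bound for global designs with any switching rule.

**Corollary 4.2.** *Let $RM\ge16$, and fix the constants $r,p,b,\sigma,\bar\sigma,\kappa,\kappa_0,\bar h,\bar y$. Consider a class of models from Section 2 or Section 3 on which $\sigma_O^2+\sigma_I^2=O(RM)$. Suppose it contains (4.1) for all $s$ in a fixed neighborhood of zero. For a sufficiently large constant $C$, assume*

- *$N\ge C\log(RM)\log\log(RM)$ in the setting of Section 2;*
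- *$N\ge C\log(RM)$ in the setting of Section 3.*

*Then the minimax MSE over all designs and estimators is of order $RM/N$, and the individual-randomized design attains it. If $\Sigma$ contains a city-wide shock of fixed positive variance drawn afresh in each period, every global design has worst-case MSE at least of order $R^2M/N$.*

The factor-$R$ gain of Yang et al. (2024) therefore survives unrestricted propagation, and its order cannot be improved on such classes. The logarithm in Theorem 2.4 also cannot be removed.

**Proposition 4.3.** *For each $R\ge2$, there is an instance of (2.1) with $M=p=1$, $K=4$, $b=2\sigma\sqrt{\log R}$ and $|f|\le1$ with the following properties. One globally treated day gives MSE at most $2/R$. With $N\le\log_2R$ days of independent fair coins, every estimator has worst-case MSE at least $(1-e^{-1})(1-1/R)^2$.*

## 5. Concluding Remarks

When states are observed and each step of the dynamics is local, an experiment does not have to reproduce the rollout in any region of space or time. It only has to vary each local mechanism. Roughly $\log(RM)$ days of independent coins then suffice to reconstruct both policies under common shocks.

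Several limitations remain. Section 2 needs bounded, correctly specified features and a known Gaussian noise law, so it does not contain the distribution-free linear model of Yang et al. (2024). Section 3 needs conditionally independent transitions. We do not know whether twin accuracy is attainable when unobserved shocks of unknown law enter the transitions. Our constants are not optimized, and we have not evaluated the algorithms numerically. The factor $1/\kappa$ can be exponential in the neighborhood size, and local clustering may improve it. Finally, a factor $\log\log(RM)$ separates Theorem 2.4 from Proposition 4.3.

## Supplementary Material

### S.1 Two lemmas

**Lemma S.1.** *Let $z_1,\dots,z_R$ be centered, square-integrable functions of finitely many independent variables. Suppose each variable is an argument of at most $r$ of the functions. If $\Gamma\succeq0$ is a fixed matrix with diagonal entries at most $g$, then $\mathbb E\,z^\top\Gamma z\le rg\,\mathbb E\|z\|^2$.*

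*Proof.* Write the Hoeffding decomposition $z=\sum_{J\ne\emptyset}z^J$, where $J$ ranges over sets of variables. Components with different $J$ are uncorrelated. The coordinate $z^J_\iota$ vanishes unless every variable in $J$ is an argument of $z_\iota$. Hence $z^J$ is supported on a fixed set of at most $r$ coordinates. The corresponding principal submatrix of $\Gamma$ has norm at most its trace, which is at most $rg$. Sum over $J$. ∎

**Lemma S.2.** *Under Assumptions 2.1 and 2.2, $0\preceq G_j\preceq I$ and $\mathbb E(G_j\mid\mathcal F_{2j-2})\succeq I/(6K)$.*

*Proof.* We have $\|\Phi_{2j}\|\le1$ and $\|\sigma L^{-1}\|\le1$, which gives the first claim.

Put $i=2j$, write $\mathbb E'$ for expectation given $\mathcal F_{i-2}$, and fix a vector $(a,u)$. Let $y=\Phi_iu$, with period blocks $y_t$, and define

$$z_t=y_t-\mathbb E(y_t\mid\mathcal G_{it}).$$

The block $y_t$ is measurable with respect to the next $\sigma$-field in the sequence $\mathcal G$, and $\mathcal F_{i-2}\subset\mathcal G_{it}$. The $z_t$ are therefore martingale differences. With $x=y-\mathbb E'y$, Assumption 2.2 gives

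$$\mathbb E'z^\top x=\mathbb E'\|z\|^2\ge\kappa\|u\|^2 .$$

Given $\mathcal G_{it}$, the coordinate $z_{\iota t}$ is a centered function of independent pairs, one for each unit in $\mathcal N_\iota$. Each pair consists of that unit's preceding $\varepsilon$ and its current treatment. Terms from different periods have zero expected product, so Lemma S.1 yields

$$\mathbb E'z^\top\Sigma z=\sum_t\mathbb E'z_t^\top\Sigma_{tt}z_t\le r\bar\sigma^2\,\mathbb E'\|z\|^2 .$$

Apply $x^\top\Sigma^{-1}x\ge2cz^\top x-c^2z^\top\Sigma z$ with $c=1/(r\bar\sigma^2)$. This gives $\sigma^2\,\mathbb E'x^\top\Sigma^{-1}x\ge\|u\|^2/K$.

Finally, let $a'=a+\sigma L^{-1}\mathbb E'y$. Separating mean and variance,

$$\mathbb E'\|H_j(a,u)\|^2\ge\|a'\|^2+\|u\|^2/K .$$

Since $\|a-a'\|\le\|u\|$, we have $\|a\|^2+\|u\|^2\le2\|a'\|^2+3\|u\|^2$. Hence $\mathbb E'H_j^\top H_j\succeq I/(3K)$. ∎

### S.2 Proof of Proposition 2.3

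Let $\psi$ be a map in the list, with $k$ state arguments. Given $\mathcal G_{it}$, those arguments equal $\mu+\sigma\zeta$, where $\zeta$ is standard normal and $\mu$ is $\mathcal G_{it}$-measurable. Each coordinate of $\mu$ differs by at most $2b$ from a coordinate of $W$.

The smallest eigenvalue of $\operatorname{Cov}\psi(\mu+\sigma\zeta,A)$ is positive by hypothesis. It is continuous in $\mu$ because $\psi$ is bounded. It therefore has a positive minimum on the cube $\|\mu\|_\infty\le2b+\bar\sigma\sqrt{2k}$.

The relevant coordinates of $W$ are independent of $\mathcal F_{i-2}$. By Chebyshev's inequality, $\mu$ lies in the cube with conditional probability at least $1/2$. Take $\kappa$ to be half the smallest of these minima over the list. ∎

### S.3 Proof of Theorem 2.4

**Part (i).** We have $2n\le2^B<4n$ and $B+1\le\log_2(8n)\le3n$. Hence

$$\sum_lk_l\le3n+18K(8n+n)\le165Kn\le\lfloor N/2\rfloor,$$

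so the algorithm has enough data. Write $\Pi_j$ for the value of $\Pi$ after index $j$. After an early exit, set all later $Q_j$ to zero and keep $\Pi$ fixed.

*Step 1: the accumulated variance is always small.* For an index $j$ that is used,

$$Q_jH_j=\Pi_{j-1}-\Pi_j .$$

Since $0\preceq G_j/q\preceq I$,

$$Q_jQ_j^\top=\frac{\Pi_{j-1}G_j\Pi_{j-1}^\top}{2q^2}\preceq\frac{\Pi_{j-1}\Pi_{j-1}^\top-\Pi_j\Pi_j^\top}{2q}.$$

Stage $l$ is entered only if $\|\Pi\|\le2^{-l}$. By telescoping, it adds at most $4^{-l}I/(2\cdot2^{B-l})$ to $V$. Summing over $l$,

$$V\preceq2^{-B}I\preceq I/(2n). \tag{S.1}$$

In particular, Step 3 of the algorithm is well defined.

*Step 2: the noise is exactly Gaussian.* With $\Pi$ denoting the final value, telescoping gives

$$\vartheta^*:=\hat\vartheta+\Pi\vartheta=\vartheta+\sum_jQ_j\xi_j+(I/n-V)^{1/2}\zeta .$$

Because $L^{-1}$ is lower triangular, row $k$ of $H_j$ involves only the first $k$ rows of $\Phi_{2j}$. These are functions of earlier days, the treatments, and $\xi_{j1},\dots,\xi_{j,k-1}$. The same is true of column $k$ of $Q_j$. Given this information, $\xi_{jk}$ is standard normal.

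Conditioning on one coordinate at a time, and using (S.1) for boundedness, we obtain for every $u$

$$\mathbb E\exp\Big(\mathrm i\,u^\top\sum_jQ_j\xi_j+\tfrac12u^\top Vu\Big)=1 .$$

Integrating over $\zeta$ shows that $\vartheta^*-\vartheta$ has characteristic function $\exp\{-\|u\|^2/(2n)\}$. Thus $\vartheta^*\sim N(\vartheta,I/n)$.

*Step 3: each stage contracts.* Fix a stage $l$ and its value of $q$. Let $T_l$ be the ordered product of $E_j=I-G_j/q$ over the stage's $k_l$ indices, whether or not the algorithm reaches them.

Convexity gives $(1-x/q)^{2q}\le1-(1-e^{-2})x\le1-2x/3$ for $0\le x\le1$. By Lemma S.2,

$$\mathbb E(E_j^{2q}\mid\mathcal F_{2j-2})\preceq\{1-1/(9K)\}I .$$

The Lieb–Thirring (1976) inequality states that $\operatorname{tr}\{(E\Gamma E)^q\}\le\operatorname{tr}(\Gamma^qE^{2q})$ for positive semidefinite $E,\Gamma$ and $q\ge1$. Apply it with $\Gamma=T^\top T$, where $T$ is the partial product before $E_j$. Iterating,

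$$\mathbb E\operatorname{tr}\{(T_l^\top T_l)^q\}\le d\,e^{-k_l/(9K)}\le d\,e^{-2(q+\ell)}.$$

Markov's inequality and $4<e^2$ give $\mathbb P(\|T_l\|>1/2)\le de^{-\ell}$. In the last stage $q=1$, so $\mathbb E\|T_B\|\le\sqrt d\,e^{-\ell}$.

*Step 4: total variation.* Given the data, $\hat\vartheta$ and $\vartheta^*$ are Gaussian with common covariance $I/n-V\succeq I/(2n)$. Their conditional distance is therefore at most $\min(1,\sqrt n\,\|\Pi\vartheta\|)$.

If $\|T_l\|\le1/2$ for every $l<B$, all stages are completed and $\|\Pi\|\le2^{-B}\|T_B\|$. The unconditional distance is thus at most

$$(Bd+\sqrt d\,\|\vartheta\|)e^{-\ell}.$$

Since $\|\vartheta\|^2\le2RMb^2/\sigma^2$, this is at most $\eta_n$.

**Part (ii).** We first show that, in $\mathcal E_n$, recursion (2.3) generates an exact day under any design. Rewrite it as

$$\tilde X_v=\alpha_v+\beta_v^\top\tilde\phi_v+(\hat\alpha_v-\alpha_v+\tilde W_v)+\varepsilon^*_v,$$

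where

$$\varepsilon^*_v=(\hat\beta_v-\beta_v)^\top\tilde\phi_v+\sigma\{(1-\|\tilde\phi_v\|^2)/n\}^{1/2}\zeta_v .$$

Condition on $\hat\alpha$, $\tilde W$, the seed, the preceding history, and the pairs $(\hat\beta_{v'},\zeta_{v'})$ for all earlier coordinates $v'$. Then $\tilde\phi_v$ is fixed and $\varepsilon_v^*\sim N(0,\sigma^2/n)$.

This conditional law does not depend on the conditioning variables. Hence $\varepsilon^*\sim N(0,\sigma^2I/n)$, independently of $\hat\alpha$, $\tilde W$, the seed and the preceding history. The total noise is therefore Gaussian, independent of the seed and the preceding history, with covariance

$$\Sigma/n+\{(1-1/n)\Sigma-\sigma^2I/n\}+\sigma^2I/n=\Sigma .$$

So $\tilde X$ follows (2.1) with the true parameter.

To obtain several days, we split the observation. If $\hat\vartheta\sim N\{\vartheta,I/(ck)\}$ and $\zeta_1,\dots,\zeta_k$ are independent standard Gaussian vectors, then

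$$\hat\vartheta+(\zeta_j-\bar\zeta)/\sqrt c,\qquad j=1,\dots,k, \tag{S.2}$$

are i.i.d. $N(\vartheta,I/c)$. Reduce $\mathcal E_n$ to $\mathcal E_{2N_0}$ by adding noise, and split it into $N_0$ independent copies of $\mathcal E_2$. Use one copy for each successive day in (2.3), with $n=2$.

**Part (iii).** Compose Algorithm 1, the map of part (ii) and the given procedure. Randomized maps do not increase total variation. ∎

### S.4 Proofs of Theorem 2.5 and Corollary 2.6

By the argument for Theorem 2.4(ii), $\Psi_n$ is unbiased in $\mathcal E_n$ for every $\theta$. Its variance is finite because the features are bounded and $f$ has polynomial growth. Clipping cannot increase the error, and it bounds the squared error by $4\bar\tau^2$. Theorem 2.4(i) now gives the first inequality in (2.4).

The Gaussian location family is complete over any open parameter set. Suppose a randomized estimator in $\mathcal E_n$ is unbiased on such a set. Its conditional expectation given $(\hat\alpha,\hat\beta)$ must then equal $\Psi_n$, so its variance is at least $\mathcal V_n$.

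By Theorem 2.4(ii), an estimator under an $N_0$-day design can be reproduced exactly in $\mathcal E_{2N_0}$. This proves the converse assertion.

For the second inequality in (2.4), use (S.2) to obtain $k=\lfloor n/4\rfloor$ independent copies of $\mathcal E_4$. Process each copy as follows.

1. Add independent $N(0,\Sigma/4)$ noise to $\hat\alpha$.
2. Split $\hat\beta$ into independent vectors $\hat\beta^1,\hat\beta^0\sim N(\beta,\sigma^2I/2)$.
3. Run (2.3) with $n=2$ under each policy $a$. Use the same $\hat\alpha$ and $\tilde W$ in both runs, but use $\hat\beta^a$ and separate $\zeta$'s.

Let $T$ be the difference between the two values of $f$. The shared noise $\hat\alpha-\alpha+\tilde W$ has covariance $\Sigma_W+\sigma^2I/2$. Given the shared variables, the two remaining noise vectors are independent $N(0,\sigma^2I/2)$. Thus $T$ has the law of

$$F_1(W+\varepsilon'+\varepsilon^1)-F_0(W+\varepsilon'+\varepsilon^0),$$

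where $\varepsilon',\varepsilon^1,\varepsilon^0$ are independent $N(0,\sigma^2I/2)$ vectors, independent of $W$.

Conditioning on $W$ gives $\mathbb ET=\tau$ and $\operatorname{Var}T\le\sigma_O^2+2\sigma_I^2$. The mean of the $k$ contrasts is unbiased, so $\mathcal V_n\le\operatorname{Var}(T)/k$. This proves Theorem 2.5.

For Corollary 2.6, we may work in $\mathcal E_n$ at a cost of $\eta_n$. Bentkus and Götze (1996) show that the distribution function of $\sqrt k(\bar T-\tau)/\hat s$ is uniformly within $C_0\gamma/\sqrt k$ of the standard normal one. Under $H_0$, rejection implies that this statistic exceeds $c_\delta$, which gives the size bound.

Under $H_1$, the test rejects if $\bar T>\tau/2$ and $c_\delta^2\hat s^2\le k\tau^2/4$. Apply Chebyshev's inequality to $\bar T$ and Markov's inequality to $\hat s^2$, using $\mathbb E\hat s^2\le\operatorname{Var}T$. ∎

### S.5 Proof of Theorem 3.2

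*Step 1: an ideal estimator.* For every $(v,w,x)$, take an infinite i.i.d. sequence from $P_v(\cdot\mid w,x)$. Let these sequences be independent of one another, of $(W,e,A)$, and of the last $n$ days. Generate the states of the first $N-n$ days by reading successive entries of the appropriate sequences. This realizes model (3.1), and the lists in Algorithm 2 are initial segments of the sequences.

Let $\tau^*$ be the unclipped estimator obtained by running the algorithm on the infinite sequences. Each request reads an unused entry and so returns a fresh draw from the requested kernel. Consequently:

- Given $W_i$, the two simulated trajectories are independent, have the correct laws, and are independent of the real day.
- Given all trajectories, the nonzero $\omega_{iv}$ are independent geometric variables with success probabilities $\pi_{iv}(D_{iv})$.

We represent each $\omega_{iv}$ by a separate independent uniform variable.

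*Step 2: its variance.* Put

$$\Delta_{iv}=h_v(W_{iv},D^1_{iv})-h_v(W_{iv},D^0_{iv}),$$

$$z_{iv}=\omega_{iv}\{\mathbb I(D_{iv}=D^1_{iv})-\mathbb I(D_{iv}=D^0_{iv})\}Y_{iv}-\Delta_{iv}.$$

The sums $\sum_v\Delta_{iv}$ are i.i.d. over days, with mean $\tau$ and variance $\sigma_O^2+\sigma_I^2$.

Let $\mathcal K$ be generated by all covariates, all of $e$, and all simulated trajectories. Condition on $\mathcal K$, on $\mathcal G_{it}$, and on day $i$'s uniform variables from earlier periods.

A geometric variable with success probability $\pi$ has mean $1/\pi$ and second moment at most $2/\pi^2$. The weighted term for policy $a$ therefore has conditional mean $h_v(W_{iv},D^a_{iv})+e_{iv}$. The shock cancels in the difference. Hence $z_{iv}$ has conditional mean zero and conditional second moment at most

$$4(\bar h+|e_{iv}|)^2/\kappa .$$

Under the same conditioning, $z_{i\iota t}$ is a function of its own uniform variable and of the independent pairs $(O_{ik,t-1},A_{ikt})$ with $k\in\mathcal N_\iota$. Lemma S.1, with $\Gamma=\mathbf 1\mathbf 1^\top$, gives

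$$\mathbb E\Big(\sum_\iota z_{i\iota t}\Big)^2\le4rR\bar y^2/\kappa .$$

Given $\mathcal K$, these sums are martingale differences over periods and are independent over days. They are also uncorrelated with the $\Delta_{iv}$, which are $\mathcal K$-measurable. Therefore

$$\mathbb E(\tau^*-\tau)^2\le n^{-1}(\sigma_O^2+\sigma_I^2+4r\bar y^2RM/\kappa).$$

*Step 3: the lists rarely run out.* Put $c=(1-\kappa/2)^{-1}\ge e^{\kappa/2}$. If $G$ is geometric with success probability $\pi\ge\kappa$, then

$$\mathbb Ec^G-1=\frac{\kappa/2}{\pi-\kappa/2}\le\frac\kappa\pi .$$

At most two exposures give $\omega_{iv}\ne0$, and each occurs with its own probability $\pi$. Hence $\mathbb Ec^{\omega_{iv}}\le1+2\kappa\le e^{2\kappa}$. Independence across days gives

$$\mathbb P\Big(\sum_i\omega_{iv}>6n\Big)\le e^{-\kappa n}.$$

If none of these $RM$ events occurs, no list is read more than $2n+6rn\le8rn$ times.

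The length of each list is binomial, with mean at least $(N/2)\kappa\kappa_0\ge16rn$. By the Chernoff bound, it is below $8rn$ with probability at most $e^{-2rn}\le e^{-\kappa n}$. There are at most $RM/(\kappa\kappa_0)$ lists. The probability that some list runs out is thus at most $2RM(\kappa\kappa_0)^{-1}e^{-\kappa n}$.

Outside that event, $\hat\tau$ is the clipped version of $\tau^*$. On it, the squared error is at most $16(RM\bar h)^2$. Adding the two contributions proves the theorem. ∎

### S.6 Proofs for Section 4

*Theorem 4.1.* Let $s=w/(2\sqrt{mNM})$. Condition on the design's seed and, in the setting of Section 3, on the covariates and transition randomness. The map from noise to outcomes is triangular with unit Jacobian. The likelihood at $\pm s$ is therefore the product of the $N(0,\Sigma)$ densities evaluated at $X_i\mp sA_i$.

Each coordinate of $L^{-1}A_i$ is determined before the corresponding coordinate of $L^{-1}U_i$. The cross terms in the log-likelihood ratio have mean zero, so the Kullback–Leibler divergence is

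$$2s^2\sum_i\mathbb E\,A_i^\top\Sigma^{-1}A_i .$$

Let $\Lambda$ have columns $\mathbf 1_{jt}$. Then $A_i=\Lambda a_i$ with $\|a_i\|^2\le mM$. The hypothesis implies $\Lambda^\top\Sigma^{-1}\Lambda\preceq I/w^2$. The divergence is thus at most $2s^2NmM/w^2=1/2$.

By Pinsker's inequality, the two laws have overlap at least $1/2$. The targets are $\pm sRM$, and $(x-sRM)^2+(x+sRM)^2\ge2(sRM)^2$ for every $x$. The average of the two risks is therefore at least $(sRM)^2/2=w^2R^2M/(8mN)$. ∎

*Corollary 4.2.* Take the largest permitted $n$ in Theorem 2.5 or Theorem 3.2, so that $n\asymp N$. In the former, $\bar\tau=2bRM$ is a valid bound. The stated conditions on $N$ make the remainders $O(RM/N)$, which gives the upper bounds. Theorem 4.1 with $m=R$ and with $m=1$ gives the lower bounds. ∎

*Proposition 4.3.* Take $\phi_\iota=A_\iota$, $\alpha=0$, $\Sigma=\sigma^2I$, $\beta\in\{-b,b\}^R$ and $f=\prod_\iota\operatorname{sign}(X_\iota)$. Then $r=1$ and $\kappa=1/4$.

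The value of the control policy is zero. The effect $\tau$ has sign $\prod_\iota\operatorname{sign}(\beta_\iota)$, and its absolute value does not depend on $\beta$. The Gaussian tail bound gives

$$|\tau|\ge1-Re^{-b^2/(2\sigma^2)}=1-1/R .$$

On one globally treated day, $f$ is unbiased for $\tau$ and has variance $1-\tau^2\le2/R$.

With $N\le\log_2R$ days of fair coins, some unit is never treated with probability at least $1-(1-1/R)^R\ge1-e^{-1}$. Under the uniform prior on $\beta$, the posterior sign of $\tau$ is uniform on that event. The Bayes risk is therefore at least $(1-e^{-1})(1-1/R)^2$. ∎

## References

Bentkus, V. and Götze, F. (1996). The Berry–Esseen bound for Student's statistic. *Ann. Probab.* 24.

Blackwell, D. (1953). Equivalent comparisons of experiments. *Ann. Math. Statist.* 24.

Chen, Q., Li, B., Qin, Y. and Ma, J. (2026). COSTA: Covariance-optimized design and causal inference under network-temporal interference. arXiv:2609.02032.

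Deshpande, Y., Mackey, L., Syrgkanis, V. and Taddy, M. (2018). Accurate inference for adaptive linear models. *ICML*.

Glynn, P., Johari, R. and Rasouli, M. (2020). Adaptive experimental design with temporal interference: A maximum likelihood approach. *NeurIPS*.

Hallak, A., Schnitzler, F., Mann, T. and Mannor, S. (2015). Off-policy evaluation for MDPs with unknown structure. arXiv:1502.03255.

Hansen, O. H. and Torgersen, E. N. (1974). Comparison of linear normal experiments. *Ann. Statist.* 2.

Hu, Y. and Wager, S. (2022). Switchback experiments under geometric mixing. arXiv:2209.00197.

Huang, D., Niles-Weed, J., Tropp, J. A. and Ward, R. (2022). Matrix concentration for products. *Found. Comput. Math.* 22.

Jia, S., Kallus, N. and Yu, C. L. (2023). Clustered switchback designs for experimentation under spatio-temporal interference. arXiv:2312.15574.

Kallus, N. and Uehara, M. (2020). Double reinforcement learning for efficient off-policy evaluation in Markov decision processes. *J. Mach. Learn. Res.* 21.

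Kandiros, V., Harshaw, C. and Sävje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L. and Wainwright, M. J. (2021). Near-optimal inference in adaptive linear regression. arXiv:2107.02266.

Kolmogorov, A. N. (1950). Unbiased estimates. *Izv. Akad. Nauk SSSR Ser. Mat.* 14.

Leung, M. P. (2022). Rate-optimal cluster-randomized designs for spatial interference. *Ann. Statist.* 50.

Lieb, E. H. and Thirring, W. E. (1976). Inequalities for the moments of the eigenvalues of the Schrödinger Hamiltonian and their relation to Sobolev inequalities. In *Studies in Mathematical Physics*. Princeton University Press.

Mandel, T., Liu, Y.-E., Brunskill, E. and Popović, Z. (2016). Offline evaluation of online reinforcement learning algorithms. *AAAI*.

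Neu, G. and Bartók, G. (2016). Importance weighting without importance weights: An efficient algorithm for combinatorial semi-bandits. *J. Mach. Learn. Res.* 17.

Pitis, S., Creager, E. and Garg, A. (2020). Counterfactual data augmentation using locally factored dynamics. *NeurIPS*.

Shi, C., Wan, R., Song, G., Luo, S., Zhu, H. and Song, R. (2023). A multiagent reinforcement learning framework for off-policy evaluation in two-sided markets. *Ann. Appl. Stat.* 17.

Ugander, J., Karrer, B., Backstrom, L. and Kleinberg, J. (2013). Graph cluster randomization: Network exposure to multiple universes. *KDD*.

Yang, Y., Shi, C., Yao, F., Wang, S. and Zhu, H. (2024). Spatially randomized designs can enhance policy evaluation. arXiv:2403.11400.

Zhao, T., Shi, C., Qi, Z. and Wang, L. (2026). Sparse additive off-policy evaluation for reinforcement learning with potentially limited number of trajectories. arXiv:2608.22595.
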